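\documentclass[11pt]{amsproc}
\usepackage{amssymb}

\newcommand\C{\mathbb C}
\newcommand\R{\mathbb R}
\newcommand\Q{\mathbb Q}
\newcommand\Z{\mathbb Z}
\newcommand\Pee{\mathbb P^1}

\numberwithin{equation}{section}
\newtheorem{Defn}[equation]{Definition}
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Prop}[equation]{Proposition}
\newenvironment{Proof}{\noindent\emph{Proof.}}{\hfill$\square$\par\medskip}

\title{\textbf{The range of the symplectic conifold transition}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract} \noindent
The symplectic conifold transition of Smith, Thomas and Yau requires
disjoint Lagrangian 3-spheres satisfying a homology relation in which every
sphere appears. We show that one Calabi-Yau 3-fold, Schoen's fibre product
with a fixed K\"ahler form, contains such collections of every size and every
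non-zero rank that topology allows. The surgery turns it into simply connected
symplectic 6-manifolds with $c_1=0$, any $b_2\ge20$ and any even $b_3\le38$.
Each pair of Betti numbers with $b_3\le36$ is realised by infinitely many
homotopy types. The examples with $b_3=0$ are not homotopy equivalent to any
compact K\"ahler manifold.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Introduction}

A Lagrangian 3-sphere in a symplectic 6-manifold looks locally like the
vanishing cycle of the quadric
$$
\{xy-zw=\epsilon\}\subset\C^4 .
$$
Collapsing the sphere leaves a node, and each of the two small resolutions of
the node replaces it by a 2-sphere. This surgery is the \emph{conifold
transition}.

Let $L_1,\dots,L_n$ be disjoint Lagrangian spheres in a closed symplectic
6-manifold $X$. The main theorem of Smith, Thomas and Yau
\cite[Theorem 2.9]{STY} says that one of the $2^n$ transitions $Y$ carries a
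symplectic form making the new 2-spheres symplectic exactly when there is a
\emph{good relation}
\begin{equation} \label{good}
\sum_j\lambda_j[L_j]=0\ \in\ H_3(X;\Z),\qquad\text{every }\lambda_j\ne0 .
\end{equation}
The surgery preserves $\pi_1$ and the condition $c_1=0$. If the $[L_j]$ span a
subgroup of rank $r$, then by \cite[Theorem 2.11]{STY}
\begin{equation} \label{betti}
b_2(Y)=b_2(X)+n-r,\qquad b_3(Y)=b_3(X)-2r .
\end{equation}

The theorem does not say which pairs $(n,r)$ occur. The evident constraints are
$n>r$ and $r\le b_3(X)/2$, the second because disjoint spheres span an
isotropic subspace. On the quintic, where $b_3/2=102$, the authors of
\cite{STY} reach $r=101$ with $n\le125$. They ask whether something obstructs
$r=b_3/2$ in a Calabi-Yau 3-fold, and they leave open whether the surgery can
take a K\"ahler Calabi-Yau to a non-K\"ahler one.

We answer both questions using Schoen's fibre product of two rational elliptic
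surfaces, which has $b_2=19$ and $b_3=40$. For a suitable fixed K\"ahler form,
\emph{every pair with $1\le r\le20$ and $n>r$ occurs} (Theorem \ref{main}
below). For $r\ge3$ any K\"ahler class outside a countable union of hyperplanes
will do. In such a class there is also a symplectomorphism whose iterates carry
a Lagrangian sphere to pairwise disjoint spheres (Theorem \ref{wander}).

The resulting simply connected ``symplectic Calabi-Yaus'' have any $b_2\ge20$
and any even $b_3\le38$ (Theorem \ref{geog}). When $b_3\le36$ they fall into
infinitely many homotopy types for each pair of Betti numbers (Proposition
\ref{torsion}). When $b_3=0$ they are \emph{not homotopy equivalent to any
compact K\"ahler manifold} (Theorem \ref{nonK}). This can be viewed as a mirror
to the construction of complex structures on $(S^3\times S^3)^{\#n}$, for
every $n\ge2$, by smoothing the contraction of many disjoint rational curves
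\cite{Fr}, \cite{LuT}.

Several earlier results come close. Fine and Panov used hyperbolic geometry to
find simply connected symplectic 6-manifolds with $c_1=0$ and $b_3=0$
\cite{FP1}, and then examples with $b_2$ arbitrarily large \cite{FP2}. Their
construction does not start from a K\"ahler manifold, and both papers record
that none of the Calabi-Yau examples of \cite{STY} was known to be
non-K\"ahler. Corti and Smith \cite{CS} obtained a non-K\"ahler transition of a
projective 3-fold with $c_1\ne0$. Greer \cite{Gre} found essential Lagrangian
spheres in rigid Calabi-Yau fibre products. Like him, we build on the fibred
spheres of \cite[Section 3(d)]{STY}.

As for the number of spheres, Seidel \cite{Se2} bounds it in Liouville
manifolds with a dilation, while Mak and Ruddat \cite{MR} find more than 300
disjoint Lagrangian rational homology spheres in a mirror quintic. Lagrangian
tori with pairwise disjoint iterates appear in \cite{BS}, \cite{Schm}. Most
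relevant is the recent example of Keating, Smith and Wemyss
\cite[Proposition 6.11]{KSW}: a compact symplectic 6-manifold containing
infinitely many disjoint Lagrangian spheres. The device that keeps our spheres
apart is already there, namely that irrational flux in torus fibres separates
spheres whose images in the base meet. Their manifold is fibred over a
2-torus, and the flux is inserted as monodromy. Our task is to find such flux
in a simply connected K\"ahler Calabi-Yau, and to control the homology classes
of the spheres. We get it by moving the base points of a pencil of cubics
around one member of the pencil.

The case $r=0$, that of null-homologous spheres, remains open. We also say
nothing new about the quintic itself; see Section 3(e).

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Spheres and relations}

Most of the work takes place in four dimensions. Let $S$ be the blow-up of
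$\mathbb P^2$ in the nine base points of a general pencil of cubics. Its
fibration $\pi:S\to\Pee$ has twelve singular fibres, each irreducible with one
node. Write $h$ for the class of a line, $e_j$ for the exceptional classes and
$f=3h-\sum e_j$ for the fibre class. Set
$$
M=\Big\{\sum m_je_j\ :\ \sum m_j=0\Big\}\subset H_2(S;\Z),
\qquad |m|^2=-m\cdot m .
$$
This is an even definite lattice of rank 8, orthogonal to $f$.

Fix a K\"ahler class $\kappa$ on $S$, and a coordinate on $\Pee$ for which
$E=\pi^{-1}(0)$ is smooth. Choose a vanishing path from a critical value to
$0$, radial near $0$. Let $v\in H_1(E)$ be its vanishing class, and extend it
to an oriented basis $v,a$. Identify $E$ with $\R/\Z\times\R/\kappa(f)\Z$ so
that $v,a$ are the directions of the coordinates $\theta,y$, and put
$\omega_E=d\theta\wedge dy$. We write $v(y)$ for the circle
$\R/\Z\times\{y\}$, and call $y$ its \emph{height}. A symplectic form will be
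called \emph{tame} if it tames the complex structure.

\begin{Defn}
A \emph{collar} for a tame form $\omega$ is a trivialisation
$\pi^{-1}(D)\cong E\times D$ over a disc centred at $0$, isotopic to the
identity on the central fibre, in which $\omega=\omega_E+\sigma$ for a constant
area form $\sigma$ on $D$. A diffeomorphism of $S$ is a \emph{shift} if it acts
on the collar by a translation of $E$ and the identity of $D$. A surface with
boundary on $E$ has \emph{straight ends} if it meets the collar in finitely
many disjoint cylinders $v(y)\times(\mathrm{radius})$.
\end{Defn}

These conditions survive shrinking $D$, which we shall do finitely many times.
Collars are constructed in the Appendix.

Let $D'\subset D$ be the closed disc of half the radius, and let $Z$ be the
complement in $S$ of the interior of $E\times D'$. By the exact sequence of
$(S,Z)$ we have $H_1(Z)=0$. The map $H_2(Z)\to H_2(S)$ has image $f^\perp$, and
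its kernel is generated by the tori
$$
\rho=v\times\partial D',\qquad \tau=a\times\partial D' .
$$
Fix a linear lift $m\mapsto\hat m$ of $M$ to $H_2(Z)$. Our ends will lie over
finitely many radii, and we fix an arc $I\subset\partial D'$ meeting all of
them. An oriented surface with straight ends then has a class
$x\in H_2(Z,E\times I)$. We say that $x$ has \emph{degree} $d$ if
$\partial x=d\,v$. In that case $x\cdot\rho=0$, and we orient $\tau$ so that
$x\cdot\tau=d$.

\begin{Prop} \label{shift}
The class $\kappa$ contains a tame form $\omega$ which is K\"ahler near the
critical points of $\pi$ and has a collar with the following property. For each
$m\in M$ there is a symplectic shift $\psi_m$ which raises heights by
$\kappa(m)$, and which acts on classes of degree $d$ by
\begin{equation} \label{action}
\psi_m(x)\ \equiv\ x+d\,\hat m+\Big(\frac d2|m|^2-x\cdot\hat m\Big)\tau
\pmod{\Z\rho}.
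\end{equation}
\end{Prop}

\begin{Proof}
Regard $E$ as a plane cubic. The 9-tuples $(p_j)\in E^9$ cut out by a second
cubic form a translate of an abelian subvariety, with fundamental group
$M\otimes H_1(E)$. The tuples of distinct points whose pencil has twelve
irreducible nodal members form a Zariski open subset, whose fundamental group
therefore surjects onto $M\otimes H_1(E)$. For each $m$ in a basis of $M$,
choose a loop in this subset representing $m\otimes a$, based at the tuple
defining $S$ and stationary near the base point. Along it $p_j$ traces a loop
in the class $m_ja$. Blowing up gives a family $\mathcal S\to\R/\Z$ of surfaces
$S_t$, containing $E\times\R/\Z$. The coordinates on a pencil which vanish at
$E$ form a connected set, so we may choose fibrations $\pi_t:S_t\to\Pee$,
periodic in $t$, with $\pi_t^{-1}(0)=E$ and $\pi_0=\pi$.

We use the basis $h,e_j$ to regard $\kappa$ as a class on every $S_t$, and
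claim that it is K\"ahler there. Since the fibres are irreducible, adjunction
shows that a curve of negative square has a class $c$ with $c^2=-1$ and
$c\cdot f=1$. By Riemann-Roch $c$ is effective on $S$ too, so $\kappa(c)>0$.
Also $\kappa^2>0$ and $\kappa(f)>0$, so $\kappa$ is positive on all other
curves by the Hodge index theorem. The Nakai criterion for real classes
\cite{CP} proves the claim. Tameness is an open and convex condition, so a
partition of unity in $t$ gives a periodic family of tame forms
$\omega_t\in\kappa$. We take $\omega_0$ to be the same K\"ahler form for all
eight loops.

Now apply Lemma \ref{collar} to the eight families at once. After a
modification near $E$, the $\omega_t$ have collars, periodic in $t$, with
$\sigma$ independent of $t$. The modified form $\omega=\omega_0$ and its collar
are common to the eight loops.

Fix one loop. Lift $\partial/\partial t$ to a vector field on $\mathcal S$
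which is the product lift on (slightly smaller) collars. Its flow gives
diffeomorphisms $\phi_t:S\to S_t$ for $0\le t\le1$, and $\phi=\phi_1$ is the
identity on the collar. The forms $\phi_t^*\omega_t$ are cohomologous and agree
on the collar. Hence their $t$-derivative is $d\eta_t$, with $\eta_t$ closed on
the collar. After subtracting an exact form and shrinking $D$, we may assume
that $\eta_t$ is there the pullback of a constant 1-form on $E$. Moser's
isotopy $g_t$, which satisfies $g_t^*\phi_t^*\omega_t=\omega$, then consists of
shifts. So $\psi=\phi\circ g_1$ is a symplectic shift, and it acts on
$H_2(Z,E\times I)$ as $\phi$ does.

Represent $x$ by a chain in $Z$ with boundary
$d\,v(0)\times\{\mathrm{point}\}$. Then $\xi=\phi(x)-x$ is a cycle. The trace
of $x$ under the flow shows that $\xi$ is homologous in $\mathcal S$ to $\pm d$
times the torus $v\times\R/\Z\subset E\times\R/\Z$; here we use the
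contractibility statement in Lemma \ref{collar}. The family of $j$th
exceptional curves meets $E\times\R/\Z$ in the graph of $p_j$. The preimage of
a fixed general line meets it in three constant loops. Thus $\xi\cdot h=0$ and
$\xi\cdot e_j=\pm d\,m_j$, with a sign independent of $j$. Reversing the loop
if necessary, we get $[\xi]=d\,m$ in $H_2(S)$.

For arbitrary $m\in M$, expand $m$ in the basis, and let $\psi_m$ and $\phi_m$
be the corresponding ordered products of powers of the eight maps $\psi$ and
$\phi$. Every $\phi$ fixes $\partial x$, so $\xi=\phi_m(x)-x$ again has class
$d\,m$ in $H_2(S)$. Hence in $H_2(Z)$ we have
$$
\xi=d\,\hat m+s\tau+s'\rho
$$
for some integers $s,s'$. To find $s$, push $x$ off its boundary by a small
rotation of the base supported in the collar, obtaining a chain $x'$. This
rotation commutes with $\phi_m$, and $\phi_m$ preserves $x\cdot x'$. Therefore
$2x\cdot\xi+\xi\cdot\xi=0$, which reads
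$$
2d\,(x\cdot\hat m)+2ds-d^2|m|^2=0 .
$$
This proves (\ref{action}) for $d\ne0$. The case $d=0$ follows by linearity,
since classes of degree one exist.

Finally, suppose that $\psi_m$ raises heights by $y\ge0$, and take $x$ of degree
one. Adding the strip between heights $0$ and $y$ to $\psi_m(x)-x$ gives a
cycle. Its area is $y$, because $\psi_m$ is symplectic. By (\ref{action}) its
class in $H_2(S)$ is $m$ modulo $f$. So $y\equiv\kappa(m)$ modulo $\kappa(f)$.
\end{Proof}

Next we need some Lagrangians for the $\psi_m$ to act on. The annuli in the
following lemma will be used only for $r=1,2$.

\begin{Lemma} \label{ends}
After shrinking the collar, $(S,\omega)$ contains an embedded Lagrangian disc
$\Delta$ of degree one with a straight end.

For all large $K$ the same holds, together with Proposition \ref{shift}, for a
tame form in the class $\kappa+Kf$ which has the following further property.
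There is a constant $y_*$, and for every $y$ an embedded Lagrangian annulus
$A_y$ with straight ends at heights $y$ and $y_*-y$, provided these heights
differ. All the $A_y$ represent one class $A$, of degree two.
\end{Lemma}

\begin{Proof}
The Lefschetz thimble of our vanishing path is an embedded Lagrangian disc
\cite{Se1}. Parallel transport is trivial in the collar, so the thimble ends in
$c\times(\mathrm{radius})$, where $c\subset E$ is an embedded circle of class
$v$. Some Hamiltonian $H_s$ on $E$ moves $c$ to a circle $v(y_0)$. Extend it to
$S$ as $\chi(|\pi|)H_s$, with $\chi$ a cut-off function equal to $1$ near $0$.
The resulting flow carries the thimble to the disc $\Delta$. Shrink the collar
accordingly.

Now let $\beta\ge0$ be a rotation invariant 2-form of integral one, supported
in an annulus in $D\setminus\{0\}$. The form $\omega+K\pi^*\beta$ is tame. It
is preserved by the $\psi_m$, vanishes on $\Delta$, and has the same parallel
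transport as $\omega$.

By Moishezon's theorem \cite{Moi} there is a distinguished system of vanishing
paths for which the monodromy factorisation of $\pi$ is $(T_1T_2)^6$, where
$T_1,T_2$ are the Dehn twists in two circles meeting once. Since
$(T_1T_2)^3=-1$, there is an embedded loop of regular values with monodromy
$-1$ on $H_1(E)$. We arrange that it leaves $0$ along one radius of $D$,
returns along another, and otherwise avoids $D$. Parallel transport around it
is an area-preserving map $\mu$ of $E$ isotopic to $-1$. Hence there is a
Hamiltonian isotopy $g_s$ of $E$ with
$$
g_1\mu(\theta,y)=(\theta_*-\theta,\,y_*-y).
$$
We may assume that its Hamiltonian $G_s$ vanishes for $s$ near $0$ and $1$.

Transporting $v(y)$ around the loop sweeps out a Lagrangian annulus. We
straighten its second end as it crosses the support of $\beta$. For large $K$,
a thin sector about the second radius contains a rectangle
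$[0,1]\times[-C,C]$ with area form $ds\wedge du$ and with $C>\max|G_s|$. Here
the radius is $\{u=0\}$ and $s$ increases inwards. Over the rectangle, replace
the annulus by the Lagrangian suspension
$$
\big\{(g_s(p),\,s,\,\pm G_s(g_s(p)))\ :\ p\in\mu(v(y)),\ 0\le s\le1\big\},
$$
the sign being fixed by one's convention for Hamiltonian vector fields. Then
continue inwards along the radius with the circle $v(y_*-y)$. This defines
$A_y$. Away from $E$ it is embedded for every $y$, and it varies continuously
with $y$. It has degree two because $g_1\mu$ reverses the direction of $v$.
Lastly, shrink $D$ so that it misses the rectangle and the support of $\beta$.
\end{Proof}

We now pass to six dimensions. Take two general such surfaces
$\pi_i:S_i\to\Pee$, with no critical value in common, and use subscripts for
the associated objects. Schoen's 3-fold
$$
X=S_1\times_{\Pee}S_2
$$
is smooth, projective and simply connected, with trivial canonical bundle,
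$b_2=19$ and $b_3=40$ \cite{Sch}. The pullbacks from the $S_i$ span
$H^2(X;\R)$, and the only relation is that $f_1$ and $f_2$ both give the fibre
class $F$. Grassi and Morrison \cite[Proposition 3.1]{GM} show that the nef
cone of $X$ is the sum of the pullbacks of the nef cones of the $S_i$. So every
K\"ahler class on $X$ is a sum $\kappa=\kappa_1+\kappa_2$ with $\kappa_i$
K\"ahler on $S_i$.

\begin{Defn}
A K\"ahler class $\kappa$ on $X$ is \emph{irrational} if both homomorphisms
$\kappa_i:M_i\to\R/\kappa_i(f_i)\Z$ are injective.
\end{Defn}

This condition is independent of the decomposition of $\kappa$, and is unchanged
by adding a multiple of $F$. It fails only on countably many hyperplanes.

\begin{Lemma} \label{neck}
Let $\omega_i\in\kappa_i$ be tame forms with collars. Then $X$, with any
K\"ahler form in $\kappa_1+\kappa_2$, is symplectomorphic to
\begin{equation} \label{model}
(Z_1\times E_2)\ \cup\ (E_1\times E_2\times\Sigma)\ \cup\ (E_1\times Z_2).
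\end{equation}
Here $\Sigma$ is an annulus with an area form, each piece has the product form,
and the pieces are glued using the collars.
\end{Lemma}

\begin{Proof}
By Moser's theorem we may use the tame form $(\omega_1+\omega_2)|_X$. By the
same theorem we may compose the $\pi_i$ with M\"obius maps, since the choices
which keep their critical values apart form a connected set. So we may assume
that the collars lie over $\{|\pi_i|<2\}$ and that
$X=\{\pi_1\pi_2=\frac12\}\subset S_1\times S_2$.

Put $z=\pi_1$ and $\Sigma=\{\frac12\le|z|\le1\}$. The parts of $X$ over
$\{|z|\ge1\}$, $\Sigma$ and $\{|z|\le\frac12\}$ are the three pieces of
(\ref{model}). Regarding $\sigma_1$ and $\sigma_2$ as forms on discs in the
$z$-sphere, the symplectic form on these pieces is
$$
(\omega_1+\sigma_2)+\omega_{E_2},\qquad
\omega_{E_1}+\omega_{E_2}+(\sigma_1+\sigma_2),\qquad
\omega_{E_1}+(\omega_2+\sigma_1).
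$$
Choose a 2-form $\nu$ on the $z$-sphere, of integral zero, which equals
$-\sigma_2$ on $\{|z|\ge1\}$, equals $-\sigma_1$ on $\{|z|\le\frac12\}$, and
satisfies $\sigma_1+\sigma_2+\nu>0$ on $\Sigma$. Adding the pullback of $t\nu$
for $0\le t\le1$ gives a path of cohomologous symplectic forms, which ends at
the required one.
\end{Proof}

We call the middle piece of (\ref{model}) the \emph{neck}. From now on,
surfaces with straight ends are truncated so as to lie in $Z_i$. Suppose that
$B_i\subset Z_i$ are Lagrangian discs with straight ends at heights $y_i$.
Join the two radii by an embedded arc $\gamma\subset\Sigma$, radial near its
endpoints. Then
\begin{equation} \label{sphere}
\big(B_1\times v_2(y_2)\big)\ \cup\
\big(v_1(y_1)\times v_2(y_2)\times\gamma\big)\ \cup\
\big(v_1(y_1)\times B_2\big)
\end{equation}
is an embedded Lagrangian. It is a 3-sphere, since $v_1$ bounds in one solid
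torus and $v_2$ in the other. \emph{Two such spheres are disjoint as soon as
they differ in both $y_1$ and $y_2$}, however their discs and arcs intersect.
Indeed, $y_2$ separates them in the first two pieces of (\ref{model}), and
$y_1$ in the last two.

\begin{Theorem} \label{wander}
Give $X$ a K\"ahler form in an irrational class. There are a Lagrangian sphere
$L\subset X$ and a symplectomorphism $\Psi$ of $X$ such that the spheres
$\Psi^j(L)$, $j\in\Z$, are pairwise disjoint.
\end{Theorem}

\begin{Proof}
Pick non-zero $m_i\in M_i$, and let $t_i$ be the translation by which
$\psi_{m_i}$ acts on the collar. Define $\Psi$ on the three pieces of
(\ref{model}) by $\psi_{m_1}\times t_2$, by $t_1\times t_2\times\mathrm{id}$,
and by $t_1\times\psi_{m_2}$. Let $L$ be the sphere (\ref{sphere}) built from
$\Delta_1$ and $\Delta_2$. Then $\Psi^j(L)$ has the same form, with its heights
raised by $j\kappa_1(m_1)$ and $j\kappa_2(m_2)$.
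\end{Proof}

To use such spheres in the surgery we need their homology classes. Choose a
rectangle $\Sigma_0\subset\Sigma$ joining $I_1$ to $I_2$, and put
$U=E_1\times E_2\times\Sigma_0$. The map $H_3(U)\to H_3(X)$ is zero, because
every loop in $E_i$ bounds in $Z_i$. If $x_i\in H_2(Z_i,E_i\times I_i)$ have the
same degree, then
$$
x_1\times v_2+v_1\times x_2\ \in\ H_3(X,U)
$$
has zero boundary. It therefore comes from a unique class
$\langle x_1,x_2\rangle\in H_3(X)$, which is additive in the pair $(x_1,x_2)$.

Let $\ell$ be the core circle of $\Sigma$, and let
$T=[v_1\times v_2\times\ell]$. Both $\langle\rho_1,0\rangle$ and
$\langle0,\rho_2\rangle$ equal $\pm T$. The sphere (\ref{sphere}) has class
$\langle B_1,B_2\rangle+kT$, and we can give $k$ any integer value by winding
$\gamma$ around $\Sigma$.

\begin{Lemma} \label{indep}
As $m_i$ runs over a basis of $M_i$, the twenty classes
$$
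\langle\Delta_1,\Delta_2\rangle,\quad \langle\hat m_1,0\rangle,\quad
\langle0,\hat m_2\rangle,\quad \langle\tau_1,0\rangle,\quad
\langle0,\tau_2\rangle,\quad T
$$
are linearly independent in $H_3(X;\Q)$.
\end{Lemma}

\begin{Proof}
We eliminate them from a relation in turn. The torus
$a_1\times a_2\times\ell$ meets the first class once and can be made disjoint
from the others. Next, for $m\in M_1$ the cycle $\hat m\times a_2$ lies in the
interior of $Z_1\times E_2$. It pairs with $\langle\hat m_1,0\rangle$ to give
$\pm m\cdot m_1$, and misses all the later classes. Since $M_1$ is definite,
this eliminates the $\langle\hat m_1,0\rangle$. The $\langle0,\hat m_2\rangle$
go in the same way.

Up to sign, the last three classes are the products with $\ell$ of
$a_1\times v_2$, $v_1\times a_2$ and $v_1\times v_2$. For any loops
$u_i\subset E_i$, the chain $u_1\times u_2\times\gamma$ can be closed up outside
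the neck, since $u_i$ bounds in $Z_i$. Pairing with the resulting cycles
computes the intersection form of $E_1\times E_2$ on
$H_1(E_1)\otimes H_1(E_2)$, which is non-degenerate.
\end{Proof}

We can now prove the main result.

\begin{Theorem} \label{main}
Let $\kappa$ be an irrational K\"ahler class on $X$. There is a constant $K_0$
such that the following holds for every K\"ahler form in a class $\kappa+KF$
with $K\ge K_0$. Given $r\ge1$, there are $n$ disjoint Lagrangian spheres in
$X$ which span a subgroup of rank $r$ and satisfy a good relation if and only if
$$
r\le20\qquad\text{and}\qquad n>r .
$$
For $r\ge3$ one may take $K_0=0$. Moreover, for any given integer $N\ge1$, the
classes of the spheres can be chosen congruent to one another modulo
$NH_3(X;\Z)$.
\end{Theorem}

\begin{Proof}
We saw in the Introduction that the inequalities are necessary. For the
converse it is enough to find $n$ disjoint spheres of rank $r$, any $r$ of whose
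classes are linearly independent. Any $r+1$ of them then satisfy a rational
relation with no zero coefficient. A general combination of these relations,
multiplied by a suitable integer, is good.

Suppose first that $r\ge3$. For $p=(m_1,m_2,k)\in M_1\oplus M_2\oplus\Z$, form
the sphere (\ref{sphere}) from the discs $\psi_{m_i}(\Delta_i)$. By
(\ref{action}) we can choose its arc so that its class is
$$
c(p)=\langle\Delta_1,\Delta_2\rangle
+\langle\hat m_1+q_1(m_1)\tau_1,\,0\rangle
+\langle0,\,\hat m_2+q_2(m_2)\tau_2\rangle+kT,
$$
where $q_i(m)=\frac12|m|^2-\Delta_i\cdot\hat m$. Since $\kappa$ is irrational,
two of these spheres are disjoint if they differ in both $m_1$ and $m_2$.

Let $P\subset M_1\oplus M_2\oplus\Z$ be a sublattice with non-zero projection to
each $M_i$. By Lemma \ref{indep}, the span of $c(P)$ has the same dimension as
the space of functions on $P$ spanned by the twenty coefficients of $c$. That
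space consists of the constants, all linear functions, and the combinations of
$|m_1|^2$ and $|m_2|^2$. Fix non-zero $\alpha_i\in M_i$. We obtain the following
dimensions.
$$
\begin{array}{l|c}
P & \text{dimension}\\ \hline
\Z(\alpha_1,\alpha_2,0) & 3\\
\Z(\alpha_1,\alpha_2,0)\oplus\Z(0,0,1) & 4\\
P_1\oplus P_2,\ \text{ with }0\ne P_i\subset M_i &
3+\mathrm{rk}\,P_1+\mathrm{rk}\,P_2\\
M_1\oplus M_2\oplus\Z & 20
\end{array}
$$
The third line takes every value from $5$ to $19$, so we can choose $P$ giving
dimension $r$. Replace $P$ by $NP$. This does not change the dimension, and it
makes every $c(p)$ congruent to $c(0)$ modulo $N$.

Now choose $p_1,\dots,p_n\in P$ one at a time. We require each new point to
differ from all earlier ones in both $m_1$ and $m_2$, and its class to lie
outside the span of any $r-1$ or fewer earlier classes. This excludes finitely
many proper algebraic subsets of $P\otimes\Q$, and these cannot cover $P$. The
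case $r\ge3$ follows.

For $r=1,2$ we produce many disjoint spheres in a single homology class. Take
$K$ large enough that the annuli of Lemma \ref{ends} exist on both surfaces.
For the moment we work on one surface and drop the subscript. Let $y_0$ be the
height of $\Delta$. For $m\in M$ put
$$
y(m)=y_0-2\kappa(m),\qquad y'(m)=y_*-y_0+4\kappa(m).
$$
The functions $y$, $y'$ and $y-y'$ are all injective. So $y(m)\ne y'(m)$ for all
but at most one $m$, which we discard. Define
$$
\Delta(m)=\psi_{-2m}(\Delta),\qquad A(m)=\psi_m\big(A_{y_0-3\kappa(m)}\big).
$$
The disc $\Delta(m)$ ends at height $y(m)$, and the annulus $A(m)$ ends at
heights $y(m)$ and $y'(m)$. When we add their classes, the terms in $\hat m$
from (\ref{action}) cancel, leaving
\begin{equation} \label{cancel}
[\Delta(m)]+[A(m)]\ \equiv\ \Delta+A+Q(m)\tau\pmod{\Z\rho},
\end{equation}
where $Q(m)=3|m|^2+(2\Delta-A)\cdot\hat m$.

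The number of $m\in M$ with $|m|\le R$ grows like $R^8$, and on these $Q$ takes
$O(R^2)$ values. Hence $Q$ has a level set with at least $3n$ elements. For each
$m$ there are at most two other elements which share one of its two heights. So
we can select $n$ elements of the level set whose $2n$ heights are all distinct.

Do this on both surfaces, and pair off the two lists. For each of the $n$ pairs
$(m_1,m_2)$, write $y_i=y(m_i)$ and $y_i'=y'(m_i)$, and take the four Lagrangians
\begin{gather*}
\Delta_1(m_1)\times v_2(y_2'),\qquad v_1(y_1)\times A_2(m_2),\\
A_1(m_1)\times v_2(y_2),\qquad v_1(y_1')\times\Delta_2(m_2).
\end{gather*}
In this order they lie alternately in $Z_1\times E_2$ and $E_1\times Z_2$. Join
each to the next across the neck, using the product of an arc with the torus
$$
v_1(y_1)\times v_2(y_2'),\qquad v_1(y_1)\times v_2(y_2),\qquad
v_1(y_1')\times v_2(y_2)
$$
respectively. The result consists of two solid tori joined by a copy of
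$T^2\times[0,1]$. The circle $v_1$ bounds at one end and $v_2$ at the other, so
it is a Lagrangian 3-sphere.

Consider all $n$ spheres together. Their $2n$ pieces in $Z_1\times E_2$ lie at
distinct heights in $E_2$. Their $2n$ pieces in $E_1\times Z_2$ lie at distinct
heights in $E_1$. Their $3n$ tori in the neck are disjoint. Thus the spheres
are embedded and pairwise disjoint, whichever arcs we use.

Both ends of each annulus are oriented as $+v$, so the product orientations on
the four pieces fit together. The class of the sphere is therefore
$$
\big\langle\Delta_1(m_1)+A_1(m_1),\ \Delta_2(m_2)+A_2(m_2)\big\rangle+kT,
$$
and $k$ can be chosen freely by winding one arc. By (\ref{cancel}) this class is
the same for all $n$ spheres modulo $T$. For $r=1$, choose the arcs so that all
the classes equal one class $c$. For $r=2$, choose them so that the $j$th class
is $c+jNT$. The torus $a_1\times a_2\times\ell$ pairs with $c$ to give $\pm3$
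and with $T$ to give $0$, so $c$ and $T$ are independent. In both cases any $r$
of the classes are independent, as required.
\end{Proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Assorted consequences}

We now perform the surgery. Fix a K\"ahler form on $X$ as in Theorem
\ref{main}. \medskip

\noindent\textbf{(a).} By (\ref{betti}), a transition of $X$ along spheres with
a good relation has $b_2\ge20$ and even $b_3\le40$. Apart from $b_3=40$, all
these values occur.

\begin{Theorem} \label{geog}
For every $b\ge20$ and every even $b'$ with $0\le b'\le38$, some conifold
transition $Y$ of $X$ is a simply connected symplectic manifold with $c_1=0$,
$b_2=b$ and $b_3=b'$.
\end{Theorem}

\begin{Proof}
Take $r=20-b'/2$ and $n=r+b-19$ in Theorem \ref{main}, and apply the theorem of
\cite{STY} recalled in the Introduction.
\end{Proof}

\noindent\textbf{(b).} The congruence in Theorem \ref{main} produces torsion.

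\begin{Prop} \label{torsion}
If $b'\le36$, the manifolds $Y$ of Theorem \ref{geog} with Betti numbers $b,b'$
realise infinitely many homotopy types.
\end{Prop}

\begin{Proof}
Let $\Lambda\subset H_3(X;\Z)$ be the span of the $[L_j]$. Let $C_j\subset Y$ be
the new 2-spheres, and put $V=X\setminus\bigcup L_j=Y\setminus\bigcup C_j$. By
the Thom isomorphism $H_4(X,V)=0$, and $H_3(X)\to H_3(X,V)=\Z^n$ is given by
intersection with the $L_j$. Hence $H_3(V)=\Lambda^\perp$. Similarly
$H_3(Y,V)=0$, and $H_4(Y,V)$ is generated by discs normal to the $C_j$. The
boundary of such a disc generates $H_3$ of the link $S^3\times S^2$, so it
represents $\pm[L_j]$. Therefore
$$
H_3(Y;\Z)\cong\Lambda^\perp/\Lambda .
$$
The torsion subgroup is $\Lambda'/\Lambda$, where $\Lambda'$ consists of the
classes with a non-zero multiple in $\Lambda$. If the $[L_j]$ are congruent
modulo $N$, then $\Lambda\subset\Z[L_1]+N\Lambda'$. So the torsion has order at
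least $N^{r-1}$. Here $r\ge2$ and $N$ is arbitrary.
\end{Proof}

\noindent\textbf{(c).} A simply connected K\"ahler 3-fold with $c_1=0$ has a
holomorphic volume form, and so has $b_3\ge2$. Thus the symplectic forms on our
examples with $b_3=0$ are not K\"ahler; this is the test proposed in
\cite{STY}. However, $c_1$ is not a topological invariant, and excluding all
K\"ahler structures takes more. As in \cite{CS}, we use Mori theory.

We need two results. The first is due to Mori and H\"oring-Peternell, in the
form given by Schreieder and Tasin \cite[Section 3]{ScT}. A compact spin
K\"ahler 3-fold is an iterated blow-up, at points, of a smooth K\"ahler 3-fold
$W_0$ of one of the following kinds: either $K_{W_0}$ is nef, or $W_0$ is a
smooth $\Pee$-fibration over a smooth surface, or $W_0$ is a Mori fibre space
over a curve or a point, in which case $b_2(W_0)\le2$. The second is the
Miyaoka-Yau inequality $8c_2\cdot K_{W_0}\ge3K_{W_0}^3$, which holds for every
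compact K\"ahler 3-fold with $K_{W_0}$ nef \cite{Liu}.

\begin{Theorem} \label{nonK}
The manifolds $Y$ constructed above with $b_3=0$ are not homotopy equivalent to
any compact K\"ahler manifold.
\end{Theorem}

\begin{Proof}
Here $r=20$, so all the spheres have the form (\ref{sphere}). The projection of
such a sphere to $S_i$ lies in $B_i\cup(v_i(y_i)\times D_i')$, which is
contractible. So, up to homotopy, the projections $X\to S_i$ factor through the
space $X_0$ obtained by collapsing each sphere to a point. Both $X\to X_0$ and
$Y\to X_0$ have degree one. We therefore get maps $Y\to S_i$ such that, for
classes $x\in H^2(S_1;\Q)$ and $x'\in H^2(S_2;\Q)$ pulled back to $Y$,
$$
(x+x')^3=3\,(x\cdot x)(x'\cdot f_2)+3\,(x\cdot f_1)(x'\cdot x').
$$
Write $x=sg+tf_1+u$, where $g^2=0$, $g\cdot f_1=1$, and $u$ lies in the
negative definite complement of $g$ and $f_1$. Do the same for $x'$. One third
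of the cubic is then
\begin{equation} \label{cubic}
2ss'(t+t')-s'|u|^2-s|u'|^2 .
\end{equation}
This has degree one in $t$, with coprime coefficients, so it is irreducible
over $\C$.

Suppose that a compact K\"ahler manifold $W$ is homotopy equivalent to $Y$. It
is spin by the Wu formula, so it is a blow-up of some $W_0$ as above. Since
$b_1=b_3=0$, Riemann-Roch gives
$$
-c_2\cdot K_{W_0}=24\chi(\mathcal O_{W_0})=24(1+h^{2,0})>0 .
$$
By the Miyaoka-Yau inequality $K_{W_0}$ is not nef. If $W_0$ fibres over a
surface, its cubic form vanishes on the hyperplane of classes pulled back from
the surface. Otherwise its cubic form has at most two variables. In either case
the cubic form of $W_0$ has a linear factor over $\C$.

Now $H^2(W;\Q)$ is the direct sum of $H^2(W_0;\Q)$ and the lines spanned by the
total transforms $\mathcal E_j$ of the exceptional divisors. If
$w=w_0+\sum c_j\mathcal E_j$, then $w^2\cdot\mathcal E_j=c_j^2$. So every class
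of square zero lies in $H^2(W_0;\Q)$. But $H^2(S_i;\Q)$ is spanned by classes
of square zero, and these still have square zero on $Y$. Hence both
$H^2(S_i;\Q)$ map into $H^2(W_0;\Q)$. It follows that (\ref{cubic}) has a linear
factor, which is a contradiction.
\end{Proof}

\noindent\textbf{(d).} No individual example needs an irrational class.

\begin{Prop}
Each finite configuration in Theorem \ref{main} is smoothly isotopic to one
which is Lagrangian for the Fubini-Study form of some projective embedding
of $X$.
\end{Prop}

\begin{Proof}
Since $h^{2,0}(X)=0$, we can approximate the K\"ahler form $\omega$ by a
K\"ahler form $\omega'$ in a rational class. On a tubular neighbourhood of the
spheres we have $\omega'-\omega=d\eta$, with $\eta$ small. For a fixed cut-off
function $\chi$, the form $\omega'-d(\chi\eta)$ is then tame and agrees with
$\omega$ near the spheres. By Moser's theorem, a multiple of it is isotopic to
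the Fubini-Study form of an embedding defined by a multiple of $[\omega']$.
\end{Proof}

In particular, a polarised Calabi-Yau 3-fold can contain disjoint Lagrangian
spheres which span half of $H_3$ and satisfy a good relation. \medskip

\noindent\textbf{(e).} We end with what the method does not give. Every sphere
above has non-zero intersection number with $a_1\times a_2\times\ell$. So we do
not know whether $r=0$, or equivalently $b_3(Y)=40$, can occur. We do not know
whether $K_0$ can be taken to be zero for $r=1,2$. In a fixed rational class the
$\psi_m$ produce only finitely many heights, so we obtain no analogue of
Theorem \ref{wander} there. For the same reason the argument does not adapt to
3-folds with $b_2=1$, and it does not decide whether the transitions of the
quintic in \cite{STY} are K\"ahler.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Appendix: The collar}

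Here we prove the normal form used in Proposition \ref{shift}. It is a variant
of the symplectic neighbourhood theorem which respects the fibration, keeps the
form tame, and works in families.

\begin{Lemma} \label{collar}
Let $(S_t,\pi_t,\omega_t)$ be a compact smooth family of elliptic surfaces with
tame forms, where $\pi_t^{-1}(0)=E$ is a smooth fibre and
$\int_E\omega_t=\int_E\omega_E$. One can add exact forms to the $\omega_t$,
supported arbitrarily close to $E$, so that the new forms are tame and have
collars. The forms and collars vary smoothly with $t$, and $D$ and $\sigma$ are
independent of $t$. Parameters with the same data $(S_t,\pi_t,\omega_t)$ give
the same form and collar. Along any loop of parameters, the restrictions of the
collars to the central fibre form a contractible loop of diffeomorphisms
of $E$.
\end{Lemma}

\begin{Proof}
We drop $t$ from the notation. Trivialise $\pi$ over a small disc, with
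coordinate $z$, by symplectic parallel transport along radii. Apply Moser's
argument to the linear path from $\omega_E$ to $\omega|_E$, using the coexact
primitive for a fixed flat metric. This gives a diffeomorphism of $E$ which
pulls $\omega|_E$ back to $\omega_E$. It depends smoothly on $\omega|_E$, which
lies in a convex set, and this proves the last assertion.

Compose the trivialisation with this diffeomorphism. At points of
$E\times\{0\}$ we then have
$$
\omega=\omega_E+g\,\sigma_0,
$$
where $\sigma_0$ is the Euclidean area form and $g$ is a positive function on
$E$. Choose a constant $c$ larger than $g$ throughout the family, and put
$\omega'=\omega_E+c\,\sigma_0$. Along $E$ we have
$\omega'=\omega+(c-g)\pi^*\sigma_0$. So $\omega'$ is tame along $E$, and hence
on a neighbourhood of $E$.

The closed form $\omega'-\omega$ pulls back to zero on $E$. The radial homotopy
formula therefore gives $\omega'-\omega=d\eta$, with $|\eta|\le C|z|$. For any
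$\delta>0$ there is a cut-off function $\chi(|z|)$ with values in $[0,1]$,
equal to $1$ near $0$ and with arbitrarily small support, such that
$|z|\,|\chi'|\le\delta$. One takes a slowly varying function of $\log|z|$. Then
$$
\omega+d(\chi\eta)=(1-\chi)\,\omega+\chi\,\omega'+d\chi\wedge\eta .
$$
The first two terms form a convex combination of tame forms, and the last is
$O(\delta)$. For small $\delta$ this form is therefore tame, and it equals
$\omega'$ near $E$. By compactness one choice of $c$ and $\chi$ serves for the
whole family, and every other step is determined by the data.
\end{Proof}

\end{document}
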